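\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dL}{d_{\mathfrak{L}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\title{The optimal rate in the multivariate Gnedenko law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the convex hull of $n$ independent points with a log-concave density on $\R^d$ can be from the floating body, in the logarithmic Hausdorff distance. For $2d\le n\le e^d$ the worst case is of order $\sqrt{d/\log n}$, with no symmetry assumption, and it is asymptotic to $\sqrt{d/(2\log n)}$ when $d\ll n$ and $\log n\ll d$. For $n\ge e^d$ it is $1+\bigl(\frac{d-1}{2}\log\frac{\log n}{d}+O(d)\bigr)/\log n$. The main new tool is an exponential moment bound for the Cram\'er transform of a log-concave measure.
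\end{abstract}

\section{Introduction}

Gnedenko \cite{Gn} showed that the maximum of a large i.i.d.\ sample on the line is concentrated around a deterministic number, provided the tail of the distribution is light and regular enough. For a log-concave density with mean zero, this number can be taken to be the quantile $a_n$ that cuts off mass $1/n$, and
\[
\frac{\max_{i\le n}X_i}{a_n}=1+O\Bigl(\frac1{\log n}\Bigr)
\]
in probability. In $\R^d$ the maximum is replaced by the convex hull $P_n$ of the sample. The quantile is replaced by the floating body $F_{1/n}$, the intersection of all closed half-spaces of mass at least $1-1/n$. For the uniform measure on a convex body, see B\'ar\'any and Larman \cite{BL} and Sch\"utt and Werner \cite{SW}.

Fresen \cite{Fr} extended Gnedenko's law to all log-concave densities on $\R^d$. In terms of the logarithmic Hausdorff distance $\dL$ defined below, his main theorem says that if $\alpha\ge1$ and $n\ge c\exp\exp(5d)+c'\exp(\alpha^3)$, then with probability at least $1-3^{d+3}(\log n)^{-\alpha}$,
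\begin{equation}\label{old}
\dL(P_n,F_{1/n})\le 1+Cd(d+\alpha)\frac{\log\log n}{\log n}.
\end{equation}
His lower bound is $1+c(\log n)^{-1-\eps}$. Fresen and Vitale \cite{FV} later obtained precision $1+O(\eps)$ for $\eps<1/2$ and $n\ge\exp(7d\eps^{-1}\log\eps^{-1})$. This gives an error of order $\frac{d}{\log n}\log\frac{\log n}{d}$ once $n\ge e^{Cd}$, and it is the best earlier bound that we know in that range.

For smaller samples, it is well understood that $P_n$ contains a large deterministic body; see \cite{DGT,GKKMR,HLO,PT}. The difficulty is to bound $P_n$ from outside. If the measure is even, then $F_{1/n}$ is equivalent to the $L_p$-centroid body with $p=\log n$, and the moment bound of Lata{\l}a and Nayar \cite{LN} yields $P_n\subset C\sqrt{d/\log n}\,F_{1/n}$. Without symmetry these two bodies can differ by a factor of order $\log n$, and the same argument gives only $\sqrt{d\log n}$. Coarse approximation by polytopes is also much worse for nonsymmetric bodies than for symmetric ones \cite{HR}.

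In this paper we show that the lack of symmetry costs nothing. We find the optimal order of $\dL(P_n,F_{1/n})-1$ from samples of size $2d$ upward, and the optimal constant both when $\log n\ll d\ll n$ and when $\log n\gg d$.

\section{Main results}

Let $\mu$ be a probability measure on $\R^d$ with a log-concave density, let $X,X_1,X_2,\dots$ be independent with law $\mu$, and let $P_n=\operatorname{conv}\{X_i\}_1^n$. Following \cite{Fr}, for convex bodies $K,K'$ we put
\[
\dL(K,K')=\inf\{\lambda\ge1:\ \exists x\in\operatorname{int}(K\cap K'),\ \ \lambda^{-1}(K'-x)\subset K-x\subset\lambda(K'-x)\}.
\]
We call $x$ the center of the comparison. The constants in the next three theorems do not depend on $\mu$, $d$ or $n$.

\begin{theorem}\label{small}
For every $\gamma>0$ there exists $C_\gamma$ such that if $(1+\gamma)d\le n\le e^d$, then with probability at least $1-C_\gamma/n$,
\[
\dL(P_n,F_{1/n})\le C_\gamma\sqrt{\frac{d}{\log n}}.
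\]
\end{theorem}

\begin{theorem}\label{large}
There is a universal constant $C$ such that if $d\ge2$, $n\ge e^d$ and $0\le t\le\log n$, then with probability at least $1-Ce^{-t}$,
\[
\dL(P_n,F_{1/n})\le1+\frac1{\log n}\Bigl(\frac{d-1}{2}\log\frac{\log n}{d}+Cd+t\Bigr).
\]
\end{theorem}

With $t=\alpha\log\log n$, this replaces the coefficient $Cd(d+\alpha)$ in \eqref{old} by $\frac{d-1}2+\alpha+o(1)$. The exponent $(d-1)/2$ comes from the theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR} on approximation by polytopes. It also occurs in Pafis's recent cap coverings for log-concave measures \cite{Pa}.

\begin{theorem}\label{exact}
For every $\tau>0$ there exists $A$ such that if $Ad\le n\le e^{d/A}$, then with probability at least $1-3/n$,
\[
\dL(P_n,F_{1/n})\le(1+\tau)\sqrt{\frac{d}{2\log n}}.
\]
\end{theorem}

The proof of Theorem \ref{exact} uses two recent preprints: the proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture in \cite{BKL}, and an inequality of Zhang \cite{Zh}. No other result in the paper depends on them.

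A single measure shows that all three theorems are sharp.

\begin{theorem}\label{lower}
Let $d\ge2$ and $n\ge d+1$, let $\mu$ have density proportional to $e^{-\|x\|_2}$, and write $\Delta=\dL(P_n,F_{1/n})$.
\begin{enumerate}
\item[(a)] If $n\le e^d$, then $\Delta\ge\frac1{200}\sqrt{d/\log n}$ with probability at least $1-e^{-d}$.
\item[(b)] If $n\ge e^d$ and $t\ge0$, then with probability at least $1-e^{-t}$,
\[
\Delta\ge1+\frac1{\log n}\Bigl(\frac{d-1}{2}\log\frac{\log n}{d}-Cd-t\Bigr),
\]
where $C$ is a universal constant.
\item[(c)] For every $\tau>0$ there exists $A$ such that if $Ad\le n\le e^{d/A}$, then $\Delta\ge(1-\tau)\sqrt{d/(2\log n)}$ with probability at least $1-e^{-d}$.
\item[(d)] Always $\Delta\ge1+\frac1{10}n^{-2/(d-1)}$.
\end{enumerate}
\end{theorem}

Let $\mathcal D(n,d)$ be the supremum over $\mu$ of the median of $\dL(P_n,F_{1/n})$. For $d\ge2$ and $n\ge\max\{2d,n_0\}$, where $n_0$ is universal, these theorems give, up to universal factors,
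\[
\mathcal D(n,d)-1\asymp
\begin{cases}
\sqrt{d/\log n},& n\le e^d,\\[3pt]
\dfrac{d}{\log n}\log\dfrac{e\log n}{d},& n\ge e^d.
\end{cases}
\]
Part (d) supplies the lower bound when $\log n\asymp d$. For fixed $d\ge 2$ we get $\mathcal D(n,d)-1\sim\frac{d-1}2\frac{\log\log n}{\log n}$, so the factor $\log\log n$ in \eqref{old} is necessary. In particular, the coefficient $8$ in the strong law stated as Theorem 3 of the arXiv version of \cite{FV} has to be allowed to grow with $d$.

We do not determine the best constant when $\log n\asymp d$, or the order of $\mathcal D(n,d)$ when $n/d\to1$. Theorem \ref{small} fails for $n=d+1$, since the distance between a simplex and a Euclidean ball is at least $\sqrt d$.

Theorem \ref{small} rests on an inequality for the Cram\'er transform. Put
\[
\Lambda(\theta)=\log\E e^{\ip\theta X},\qquad\Lambda^*(x)=\sup_{\theta\in\R^d}\{\ip\theta x-\Lambda(\theta)\}.
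\]

\begin{theorem}\label{cramer}
If $\E X=0$, then for all $\eps,\beta\in(0,1)$,
\begin{equation}\label{moment}
\E\exp\Bigl(\frac\beta\eps\Lambda^*(\eps X)\Bigr)\le\bigl[(1-\eps)^\beta(1-\beta)e^\beta\bigr]^{-d}.
\end{equation}
In particular, $\E e^{\Lambda^*(\eps X)}\le(1-\eps^2)^{-3d}$.
\end{theorem}

For the Gaussian measure the last expectation equals $(1-\eps^2)^{-d/2}$. The point is the quadratic dependence on small $\eps$, which makes the theorem a one-sided counterpart, for log-concave measures, of the Lata{\l}a--Nayar bound. Its proof adds to $X$ an independent noise, chosen so that the sum is distributed as a dilate of the noise. The two entropies then differ by an explicit amount. This is combined with the concentration of information \cite{BM,FMW}.

From now on we write $p=\log n$ and $F=F_{1/n}$. The letters $C,c,n_0$ denote positive universal constants whose values may change.

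\section{Background}

The distance $\dL$ is affine invariant, so until Section \ref{optimality} we assume that $\mu$ is isotropic, that is, $\E X=0$ and the covariance is the identity. We write $h_K(\theta)=\sup_{x\in K}\ip\theta x$ and $\|x\|_K=\inf\{r>0:x\in rK\}$. The latter functional need not be even.

Linear images, independent sums and weak limits of log-concave random vectors are log-concave. If a real random variable $\xi$ has a log-concave density $g$, mean $0$ and variance $1$, then $s\mapsto\Prob(\xi>s)$ is log-concave and
\begin{equation}\label{facts}
\Prob(\xi>0)\ge e^{-1},\qquad g\le1,\qquad g\le e\,g(0),\qquad\Prob(|\xi|>s)\le e^{1-s};
\end{equation}
see \cite[Section 5]{LV} and \cite{Fra}. Hence $\E e^{c|\xi|}\le2$, and $\E e^{s\xi}\le e^{Cs^2}$ for $|s|\le c$.

For $\theta\ne0$ define $q(\theta)$ by $\Prob(\ip\theta X>q(\theta))=1/n$. Then
\[
F=\{x:\ip\theta x\le q(\theta)\text{ for all }\theta\neq0\},
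\]
and in particular $h_F\le q$. For $n\ge10$, \eqref{facts} gives
\begin{equation}\label{balls}
\tfrac14B_2^d\subset F\subset2pB_2^d .
\end{equation}
To change the center of a comparison we use two consequences of convexity. If $\|x\|_F\le\kappa<1$, $R\ge1$ and $0\le a\le1$, then
\begin{equation}\label{center}
RF-x\subset\frac{R}{1-\kappa}(F-x),\qquad x+(1-a)(F-x)\subset\bigl(1-a(1-\kappa)\bigr)F.
\end{equation}

For $0<\eta\le1$ the sphere $S^{d-1}$ has an $\eta$-net with at most $(3/\eta)^d$ points. The maximum of a sublinear function on the sphere is at most twice its maximum on a $\frac12$-net.

By \cite{NNR}, if a convex body $K\subset\R^d$ has its centroid at the origin and $0<\eps<1/2$, then there is a polytope $P$ with at most $e^{Cd}\eps^{-(d-1)/2}$ vertices such that $(1-\eps)K\subset P\subset K$. Let $M$ be any convex body and $z$ its Santal\'o point, so that the polar of $M-z$ has its centroid at the origin. By polarity, for $0<\eta<1$ there is an intersection $Q$ of $m$ closed half-spaces with
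\begin{equation}\label{nnr}
M\subset Q\subset(1+\eta)M-\eta z,\qquad m\le e^{Cd}\eta^{-(d-1)/2}.
\end{equation}

If $Y$ has a log-concave density $e^{-V}$, its entropy $\Ent(Y)=\E V(Y)$ is finite, and $\Ent(aY)=\Ent(Y)+d\log a$ for $a>0$. Write $\Lambda_Y(\theta)=\log\E e^{\ip\theta Y}$. Let $Z$ have a log-concave density and mean zero. The relative entropy of $x+Z$ with respect to the density $e^{\ip\theta y-V(y)-\Lambda_Y(\theta)}$ is nonnegative, so
\[
\ip\theta x-\Lambda_Y(\theta)\le\E V(x+Z)-\Ent(Z).
\]
Taking the supremum over $\theta$, we see that if $\Lambda_Y\le\Lambda/\eps$, then
\begin{equation}\label{gibbs}
\eps^{-1}\Lambda^*(\eps x)\le\E V(x+Z)-\Ent(Z)\qquad(x\in\R^d).
\end{equation}

We also need the bound of Fradelizi, Madiman and Wang \cite{FMW}: for $0<\beta<1$,
\begin{equation}\label{fmw}
\E e^{\beta(V(Y)-\Ent(Y))}\le\bigl[(1-\beta)e^\beta\bigr]^{-d}.
\end{equation}
To recall the proof, the function $(s,y)\mapsto sV(y/s)$ is convex, so $\psi(s)=d\log s+\log\int e^{-sV}$ is concave by Pr\'ekopa's theorem. Since $\psi(1)=0$ and $\psi'(1)=d-\Ent(Y)$, we have $\psi(1-\beta)\le-\beta(d-\Ent(Y))$, which is \eqref{fmw}.

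\section{The one-dimensional case}

The first lemma uses the convexity of the logarithm of the reciprocal tail, as in \cite{Fr,FV}.

\begin{lemma}\label{tails}
Let $\xi$ have a log-concave density and mean zero, and let $\Prob(\xi>a)=e^{-p}$ with $p>1$. Then $a>0$ and
\begin{enumerate}
\item[(i)] $\Prob(\xi>ra)\le e^{-p-(r-1)(p-1)}$ for $r\ge1$;
\item[(ii)] $e^{-p+(1-r)(p-1)}\le\Prob(\xi>ra)\le e^{-p}+e\log(1/r)$ for $0<r\le1$;
\item[(iii)] $a\le\E[\xi\mid\xi>a]\le\frac p{p-1}a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u(s)=-\log\Prob(\xi>s)$ is convex and nondecreasing, with $u(0)\le1$ and $u(a)=p$. This gives $a>0$, part (i), and the first inequality in (ii). Integrating (i) over $r\ge1$ gives (iii). If $g$ is the density and $s>0$, then $g\ge\min\{g(0),g(s)\}\ge g(s)/e$ on $[0,s]$. Hence $g(s)\le e/s$, and integrating over $[ra,a]$ completes (ii).
\end{proof}

The next comparison is of the kind proved by Brazitikos and Chasapis \cite{BC}.

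\begin{lemma}\label{depth}
If $x$ lies in a closed half-space of $\mu$-mass at most $e^{-b}$, where $b>1$, then $\Lambda^*(x)\ge b-1-\log b$. Consequently, for $p>1$ and $\ell=p-1-\log p$,
\begin{equation}\label{gauge}
\Lambda^*(y)\ge\ell\,\|y\|_F\qquad\text{whenever }\|y\|_F>1.
\end{equation}
\end{lemma}

\begin{proof}
There are $\theta\ne0$ and $a\le\ip\theta x$ such that $\xi=\ip\theta X$ satisfies $\Prob(\xi>a)=e^{-b}$. Let $\sigma>0$ be the slope of a supporting line to $-\log\Prob(\xi>\cdot)$ at $a$. Then $\Prob(\xi>s)\le e^{-b-\sigma(s-a)}$ for all $s$, so $\sigma(\xi-a)+b$ is stochastically dominated by a standard exponential variable. For $0<\beta<1$ it follows that
\[
\Lambda^*(x)\ge\beta\sigma a-\Lambda(\beta\sigma\theta)\ge\beta b+\log(1-\beta).
\]
Take $\beta=1-1/b$. For \eqref{gauge}, let $1\le r<\|y\|_F$. Then $y/r\notin F$, so $\Lambda^*(y/r)\ge\ell$. As $\Lambda^*$ is convex and vanishes at $0$, we get $\Lambda^*(y)\ge r\ell$.
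\end{proof}

\section{Main proofs}

\begin{proof}[Proof of Theorem \ref{cramer}]
Let $X_0$ be a further independent copy of $X$, and put
\[
Z=\sum_{j\ge1}(1-\eps)^jX_j,\qquad Y=X_0+Z.
\]
The series converges almost surely and in $L_2$. Both $Y$ and $Z$ have mean zero and log-concave densities; let $e^{-V}$ be that of $Y$. Since $Z$ is distributed as $(1-\eps)Y$,
\[
\Ent(Z)=\Ent(Y)+d\log(1-\eps).
\]
By Fatou's lemma, the convexity of $\Lambda$ and $\Lambda(0)=0$,
\[
\Lambda_Y(\theta)\le\sum_{j\ge0}\Lambda\bigl((1-\eps)^j\theta\bigr)\le\sum_{j\ge0}(1-\eps)^j\Lambda(\theta)=\frac{\Lambda(\theta)}\eps.
\]
Thus \eqref{gibbs} applies. Since $Z$ is independent of $X_0$, it gives
\[
\eps^{-1}\Lambda^*(\eps X_0)\le\E\bigl[V(Y)-\Ent(Y)\mid X_0\bigr]-d\log(1-\eps).
\]
Multiply by $\beta$, exponentiate and take expectations. Jensen's inequality for the conditional expectation, followed by \eqref{fmw}, yields \eqref{moment}.

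For $\beta=\eps$ the right-hand side of \eqref{moment} is $e^{d\phi(\eps)}$, where $\phi(\eps)=-(1+\eps)\log(1-\eps)-\eps$. We have $\phi(0)=0$ and $\phi'(\eps)\le3\eps/(1-\eps)\le6\eps/(1-\eps^2)$. Hence $\phi(\eps)\le-3\log(1-\eps^2)$.
\end{proof}

The inner inclusions come from the next two lemmas, which are proved in Section \ref{technical}. We write $\bar X=n^{-1}\sum_{i=1}^nX_i$.

\begin{lemma}\label{dense}
If $n\ge\max\{d^2,n_0\}$ and $0\le t\le p$, then there is a number
\[
0<s\le\min\Bigl\{\frac34,\ \frac Cp\bigl(1+\log d+\log\log p+\log(1+t)\bigr)\Bigr\}
\]
such that $(1-s)F\subset P_n$ with probability at least $1-2e^{-t}$.
\end{lemma}

\begin{lemma}\label{sparse}
For every $\gamma>0$ there exist $\eta\in(0,1/2)$ and $n_\gamma$, depending only on $\gamma$, such that if $n\ge\max\{(1+\gamma)d,n_\gamma\}$, then with probability at least $1-3e^{-n}$,
\[
\eta B_2^d\subset P_n-\bar X\qquad\text{and}\qquad\|\bar X\|_F\le1-\eta.
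\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $n$ is large in terms of $\gamma$, since otherwise the probability bound is trivial. In particular $\ell\ge p/2$. Put
\[
\eps=\sqrt{\frac p{p+d}},\qquad R=\frac{5p}{\eps\ell}\le15\sqrt{\frac dp},
\]
where we used $p\le d$. Theorem \ref{cramer} gives $\E e^{\Lambda^*(\eps X)}\le(1+p/d)^{3d}\le e^{3p}$. If $\|X\|_F>R$, then $\|\eps X\|_F>5p/\ell>1$, so $\Lambda^*(\eps X)\ge5p$ by \eqref{gauge}. By Markov's inequality this has probability at most $e^{-2p}$. Therefore $P_n\subset RF$ with probability at least $1-1/n$.

If $n\ge d^2$, then Lemma \ref{dense} with $t=p$ gives $\frac14F\subset P_n$ with probability at least $1-2/n$. The theorem follows, with the origin as center.

If $n<d^2$, we take $\bar X$ as center. On the event of Lemma \ref{sparse}, the inclusion $P_n\subset RF$ together with \eqref{center} and \eqref{balls} gives
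\begin{equation}\label{meancenter}
P_n-\bar X\subset\frac R\eta(F-\bar X),\qquad F-\bar X\subset4pB_2^d\subset\frac{4p}\eta(P_n-\bar X).
\end{equation}
Here $p\le2\log d$, so $p\le C\sqrt{d/p}$, and the theorem follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $n\ge n_0$. Put $L=\log(p/d)\ge0$. The function $q$ need not be convex, so we first pass to the convex body
\[
M=\bigl\{\E[g(X)X]:\ 0\le g\le n,\ \E g(X)=1\bigr\},
\]
the metronoid of \cite{HSW}. (In \cite{FV} the expected convex hull plays this role.) Its support function is $h_M(\theta)=\E[\ip\theta X\mid\ip\theta X>q(\theta)]$. By Lemma \ref{tails}(iii), $q\le h_M\le\frac p{p-1}q$, and hence $F\subset M\subset\frac p{p-1}F$.

Apply \eqref{nnr} with $\eta=d/(2p)$. We obtain $z\in M$ and $Q=\bigcap_{j\le m}\{x:\ip{\theta_j}x\le b_j\}$, where
\[
b_j\ge h_M(\theta_j)\ge q(\theta_j),\qquad\log m\le\tfrac{d-1}2L+Cd.
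\]
Let $r=1+(\log m+t)/(p-1)$. By Lemma \ref{tails}(i) and the union bound,
\[
\Prob(P_n\not\subset rQ)\le nm\,e^{-p-(r-1)(p-1)}=e^{-t}.
\]
Outside this event,
\begin{equation}\label{shifted}
P_n\subset\rho F-r\eta z,\qquad\rho=r(1+\eta)\frac p{p-1}.
\end{equation}
Since $dL\le p$, $d\le p$ and $t\le p$, we have $r\le C$ and $\rho\le1+(\log m+t+Cd)/p$.

As $n\ge e^d\ge d^2$, Lemma \ref{dense} applies; let $s$ be the number it provides. Define
\[
\lambda=1+\frac1p\Bigl(\frac{d-1}2L+C_1d+t\Bigr).
\]
If the universal constant $C_1$ is large enough, then
\[
\lambda\ge\rho,\qquad\lambda-1\ge16r\eta,\qquad\lambda-1\ge8s.
\]
For the last inequality, use $\log\log p\le\log(1+L)+\log d$, together with $C\log(1+L)\le L/2+C'$, $C\log(1+t)\le t+C'$ and $d\ge2$.

The translation in \eqref{shifted} is now absorbed by the choice of center. Put $x=r\eta z/(\lambda-1)$. Then \eqref{shifted} gives
\[
P_n\subset\lambda F-(\lambda-1)x=x+\lambda(F-x).
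\]
Since $\|z\|_F\le2$, we have $\|x\|_F\le1/8$. Also $\frac78(1-\lambda^{-1})\ge7s/(1+8s)\ge s$, because $s\le3/4$. On the event of Lemma \ref{dense}, the second inclusion in \eqref{center} therefore gives
\[
x+\lambda^{-1}(F-x)\subset(1-s)F\subset P_n.
\]
Thus $\dL(P_n,F)\le\lambda$ with probability at least $1-3e^{-t}$.
\end{proof}

\section{Technical lemmas}\label{technical}

Both proofs use nets. The first follows the pattern of \cite{Fr,FV}, and the second begins with the usual combination of a net and a small ball estimate.

\begin{proof}[Proof of Lemma \ref{dense}]
Apply \eqref{facts} to each of the $nd\le n^2$ coordinates of the sample. With probability at least $1-1/n\ge1-e^{-t}$ they are all at most $3p+1$ in absolute value, and then $P_n\subset4p\sqrt d\,B_2^d$. Let $\mathcal N$ be an $\eta$-net in $S^{d-1}$ with $\eta=(24p^2\sqrt d)^{-1}$ and $|\mathcal N|\le(3/\eta)^d$. Put
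\[
u=d\log(3/\eta)+t,\qquad s_0=\frac{\log u}{p-1},\qquad s=s_0+\frac1p.
\]
Since $d\le\sqrt n$, we have $u\le Cp\sqrt n$, so $s\le3/4$ for $n\ge n_0$. The other bound on $s$ follows from $u\le Cd(1+t)\log(dp)$.

For $\omega\in\mathcal N$, Lemma \ref{tails}(ii) gives
\[
\Prob\bigl(h_{P_n}(\omega)\le(1-s_0)q(\omega)\bigr)\le\exp\bigl(-e^{s_0(p-1)}\bigr)=e^{-u}.
\]
So with probability at least $1-e^{-t}$ we have $h_{P_n}\ge(1-s_0)h_F$ on $\mathcal N$. When both events occur, $h_{P_n}$ is $4p\sqrt d$-Lipschitz, while $h_F$ is $2p$-Lipschitz and at least $1/4$ on the sphere. Hence for every $\theta\in S^{d-1}$,
\[
h_{P_n}(\theta)\ge(1-s_0)h_F(\theta)-6p\sqrt d\,\eta=(1-s_0)h_F(\theta)-\frac1{4p}\ge(1-s)h_F(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Put $\gamma'=\gamma/(2+2\gamma)$, so that $d\le(1-2\gamma')n$. We take $\eta$ small in terms of $\gamma$, and then $n_\gamma\ge\max\{10,1/\gamma',1/\eta\}$. In particular $d+1\le(1-\gamma')n$.

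By $\E e^{c|\xi|}\le2$, Markov's inequality and a $\frac12$-net, there is a universal $C_0\ge1$ such that with probability at least $1-e^{-n}$,
\begin{equation}\label{l1}
\frac1n\sum_{i=1}^n|\ip\theta{X_i}|\le C_0\|\theta\|_2\qquad\text{for all }\theta\in\R^d.
\end{equation}
Suppose that \eqref{l1} holds and that $h_{P_n-\bar X}(\theta)<\eta$ for some unit vector $\theta$. The numbers $\ip\theta{X_i-\bar X}$ have sum zero and are less than $\eta$, so their absolute values sum to at most $2\eta n$. Approximate $\theta$ by a point $\omega$ of a fixed $(\eta/C_0)$-net, and approximate $\ip\theta{\bar X}$ within $\eta$ by some $a\in\eta\mathbb Z\cap[-C_0,C_0]$. Then
\[
\sum_{i=1}^n|\ip\omega{X_i}-a|\le4\eta n.
\]
The variables $\ip\omega{X_i}$ are independent with densities at most $1$. For fixed $(\omega,a)$ this event therefore has probability at most the volume of an $\ell_1^n$-ball of radius $4\eta n$, which is $(8\eta n)^n/n!\le(8e\eta)^n$. There are at most $(3C_0/\eta)^{d+1}$ pairs, so the total probability is at most $(24eC_0\eta^{\gamma'})^n\le e^{-n}$. Thus the first assertion fails with probability at most $2e^{-n}$.

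For the second, put $\eps=1-\eta$ and suppose that $\|\bar X\|_F>\eps$. Then $\ip\theta{\eps\bar X}>\eps^2q(\theta)$ for some $\theta$. By Lemma \ref{tails}(ii), $\eps\bar X$ lies in a half-space of mass at most $1/n+2e\log(1/\eps)\le12\eta$. For small $\eta$, Lemma \ref{depth} then gives
\begin{equation}\label{costly}
\Lambda^*(\eps\bar X)\ge(1-\gamma')\log(1/\eta).
\end{equation}
The log-concave vector $n\bar X$ has mean zero and Cram\'er transform $y\mapsto n\Lambda^*(y/n)$. Applying \eqref{moment} to it with $\beta=1/2$, and using $\Lambda^*\ge0$, we get
\[
\E\exp\bigl(\tfrac n2\Lambda^*(\eps\bar X)\bigr)\le2^d\eta^{-d/2}.
\]
So \eqref{costly} has probability at most $2^d\eta^{((1-\gamma')n-d)/2}\le(2\eta^{\gamma'/2})^n\le e^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{exact}}

We first sharpen Theorem \ref{cramer} in the mean, by using equal weights in place of geometric ones. The KLS theorem \cite{BKL} states that $\operatorname{Var}f(W)\le C\,\E\|\nabla f(W)\|_2^2$ for every isotropic log-concave vector $W$ and every locally Lipschitz $f$. Ball and Nguyen \cite{BN} proved that for such $W$ a Poincar\'e inequality implies
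\begin{equation}\label{jump}
\Ent\Bigl(\frac{W+W'}{\sqrt2}\Bigr)-\Ent(W)\ge c\Bigl(\frac d2\log(2\pi e)-\Ent(W)\Bigr),
\end{equation}
where $W'$ is an independent copy of $W$ and $c\in(0,1)$ depends only on the Poincar\'e constant. So \eqref{jump} holds with a universal $c$. We write $I(\cdot\,;\cdot)$ for mutual information, and refer to \cite{CT} for its basic properties and for the entropy power inequality.

\begin{lemma}\label{mean}
As the integer $m$ tends to infinity, $\E\Lambda^*(X/m)\le(1+o(1))\,d/(2m^2)$, uniformly in $d$ and $\mu$.
\end{lemma}

\begin{proof}
Let $S_k=X_1+\dots+X_k$ and $D_k=\frac d2\log(2\pi ek)-\Ent(S_k)\ge0$. We claim that $D_k/d\to0$ uniformly. By \eqref{jump}, $D_k-D_{2k}\ge cD_k$. If $e^{-U}$ is the density of $X$, then $\Ent(S_2/2)\le\E U(S_2/2)\le\Ent(X)$ by convexity, so $D_1-D_2\le\frac d2\log2$. As in \cite{BN}, it follows that $D_1\le Cd$, and hence $D_{2^j}\le C(1-c)^jd$. For $a=\lfloor k/2^j\rfloor\ge1$, the entropy power inequality gives $\Ent(S_k)\ge\Ent(S_{2^j})+\frac d2\log a$. Thus $D_k\le D_{2^j}+d/(2a)$, which proves the claim.

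Apply \eqref{gibbs} with $Y=S_m$, $Z=S_m-X_1$ and $\eps=1/m$, and average over $x=X_1$. This gives
\[
m\,\E\Lambda^*(X/m)\le\Ent(S_m)-\Ent(S_{m-1})=I(X_1;S_m).
\]
The right-hand side is nonincreasing in $m$ by the data processing inequality. For $1\le k<m$ it is therefore at most
\[
\frac{\Ent(S_m)-\Ent(S_k)}{m-k}\le\frac{\frac d2\log(m/k)+D_k}{m-k}\le\frac d{2k}+\frac{D_k}{m-k}.
\]
Take $k=\lceil(1-\delta)m\rceil$, let $m\to\infty$, and then let $\delta\to0$.
\end{proof}

To pass from the mean to the tail we use \cite[Proposition 2.2]{Zh}, which reads as follows. Let $\mu'$ be a compactly supported log-concave probability measure, and let $\nu$ be a probability measure with finite relative entropy $D$ with respect to $\mu'$. Fix finitely many affine functions $v_j$ and a probability distribution $\pi$ on their indices. For $\zeta\in\{\mu',\nu\}$ put
\[
R_\zeta(a)=\sup\{\E v_J(W):\ W\sim\zeta,\ J\sim\pi,\ I(J;W)\le a\}.
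\]
Then for $a\ge0$ and $\delta>0$,
\begin{equation}\label{zhang}
R_\nu(a+\delta)-R_\nu(\delta)\le(1+D/\delta)\bigl(R_{\mu'}(a)-R_{\mu'}(0)\bigr).
\end{equation}
Zhang deduces from this a concentration inequality for seminorms \cite[Proposition 2.3]{Zh}. We repeat his deduction, since our functional is not even.

\begin{lemma}\label{conc}
Let $n\ge10$ and $w=\E\|X\|_F$. Then $\Prob(\|X\|_F>w+6\sqrt w+12)\le n^{-2}$.
\end{lemma}

\begin{proof}
Let $T\subset\R^d$ be a finite set containing $0$, and put $N(x)=\max_{u\in T}\ip ux$. Let $W$ have a compactly supported log-concave law $\mu'$, and suppose that $s>0$ and $\log\E e^{s\ip uW}\le b$ for all $u\in T$. Let $\nu$ be $\mu'$ conditioned on a set $E$ of mass $e^{-D}$.

In \eqref{zhang} take the functions $\ip u\cdot$ for $u\in T$, take for $\pi$ the law under $\nu$ of a maximizing index, and let $a=\log|T|$. Then $\int N\,d\nu\le R_\nu(a+\delta)$ and $R_{\mu'}(a)-R_{\mu'}(0)\le\E N(W-\E W)$. Any pair admissible for $R_\nu(\delta)$ has relative entropy at most $D+\delta$ with respect to $\pi\otimes\mu'$, so $sR_\nu(\delta)\le b+D+\delta$ by the Gibbs variational principle. Therefore
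\begin{equation}\label{conditional}
\E[N(W)\mid W\in E]\le\frac{b+D+\delta}s+\Bigl(1+\frac D\delta\Bigr)\E N(W-\E W).
\end{equation}
Conditioning $\mu$ on balls of increasing radius and passing to the limit extends \eqref{conditional} to $W=X$. Monotone convergence then extends it to bounded countable sets $T$.

Let $T$ consist of $0$ and a countable dense subset of $\{\theta/q(\theta):\theta\ne0\}$, so that $N=\|\cdot\|_F$. With $s=(p-1)/2$, Lemma \ref{tails}(i) gives $\E e^{s\ip uX}\le e^s(1+e^{-p})\le e^p$ for $u\in T$. So we may take $b=p$. If $E=\{N>w+6\sqrt w+12\}$ had mass greater than $n^{-2}$, then $D\le2p$, and \eqref{conditional} with $\delta=p\sqrt w$ would give
\[
\E[N(X)\mid X\in E]\le4(3+\sqrt w)+w+2\sqrt w.
\]
This contradicts the definition of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
All terms $o(1)$ below tend to zero as $A\to\infty$, uniformly in $\mu$, $d$ and $n$. Note that $p\ge\log A$ and $d/p\ge A$. We claim that
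\[
w=\E\|X\|_F\le(1+o(1))\sqrt{d/(2p)}.
\]
We may assume that $w\ge\sqrt{d/(2p)}$, so that $w\to\infty$. By \eqref{balls} the function $\|\cdot\|_F$ is $4$-Lipschitz, so $\operatorname{Var}\|X\|_F\le C$ by the KLS theorem. For $m=\lfloor w-\sqrt w\rfloor$, Chebyshev's inequality gives $\Prob(\|X\|_F>m)\ge1-C/w$. By \eqref{gauge} and Lemma \ref{mean},
\[
(1-C/w)\,\ell\le\E\Lambda^*(X/m)\le(1+o(1))\frac d{2m^2}.
\]
Since $\ell/p\to1$ and $m/w\to1$, the claim follows.

By Lemma \ref{conc}, with probability at least $1-1/n$ we have $P_n\subset RF$, where $R=(1+o(1))\sqrt{d/(2p)}$. If $n\ge d^2$, then Lemma \ref{dense} with $t=p$ gives $\frac14F\subset P_n$ with probability at least $1-2/n$, and we are done.

Suppose that $n<d^2$. Lemma \ref{sparse} with $\gamma=1$ gives the second inclusion in \eqref{meancenter}, and its ratio $4p/\eta$ is $o(\sqrt{d/p})$. For fixed small $u>0$, the bound $\E e^{s\xi}\le e^{Cs^2}$ and a $\frac12$-net give
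\[
\Prob(\|\bar X\|_2>2u)\le6^de^{-cu^2n}\le e^{-d}\le1/n
\]
when $A$ is large in terms of $u$. Outside this event $\|\bar X\|_F\le8u$, and \eqref{center} turns $P_n\subset RF$ into $P_n-\bar X\subset\frac R{1-8u}(F-\bar X)$. The total probability of failure is at most $2/n+3e^{-n}\le3/n$. It remains to take $u$ small in terms of $\tau$.
\end{proof}

\section{Optimality}\label{optimality}

Let $d\ge2$ and let $\mu$ have density $e^{-\|x\|_2}/(d!\operatorname{vol}B_2^d)$. Then $\|X\|_2$ has density $v^{d-1}e^{-v}/(d-1)!$ and is independent of the direction of $X$. The floating body is a ball $rB_2^d$, where $\Prob(\ip{e_1}X>r)=1/n$. Let $\mathcal R$ be the smallest radius of a Euclidean ball, with any center, that contains $P_n$. By the definition of $\dL$,
\begin{equation}\label{ratio}
\Delta\ge\mathcal R/r.
\end{equation}

Let $\sigma$ be the uniform probability measure on $S^{d-1}$. For $0\le a\le1$,
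\begin{equation}\label{cap}
\sigma\{u:u_1\ge a\}\le\tfrac12(1-a^2)^{(d-1)/2}.
\end{equation}
Indeed, with $b=\sqrt{1-a^2}$ the left-hand side is proportional to $b^{d-1}\int_0^1v^{d-2}(1-b^2v^2)^{-1/2}dv$. The integral increases with $b$, and $b=1$ corresponds to a hemisphere.

\begin{lemma}\label{radius}
For $s>0$, $\Prob(\mathcal R<s)\le2^d\exp\bigl(-\frac n4\Prob(\|X\|_2>s)\bigr)$.
\end{lemma}

\begin{proof}
Condition on the number $k$ of sample points with norm greater than $s$. By Wendel's theorem \cite{We}, for $k\ge1$ their convex hull misses the origin with probability
\[
2^{1-k}\sum_{i<d}\binom{k-1}i\le2^{1-k}\,2^{d-1}(3/2)^{k-1}\le2^d(3/4)^k.
\]
The last bound also holds for $k=0$. If the hull contains the origin, then for every $y$ one of these points satisfies $\ip{X_i}y\le0$, and so $\|X_i-y\|_2>s$. In that case $\mathcal R\ge s$. Now average over the binomial variable $k$.
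\end{proof}

\begin{lemma}\label{quantile}
If $\Prob(\|X\|_2>v)\le1/(2n)$, then $r\le v\sqrt{2p/(d-1)}$. If $p\ge d$, then $r\le p+\frac{d-1}2\log(p/d)+Cd$.
\end{lemma}

\begin{proof}
By \eqref{cap}, $\Prob(\ip{e_1}X>s)\le\frac1{2n}+\frac12\exp(-(d-1)s^2/(2v^2))$ for $s\ge0$. This proves the first assertion.

For the second we may assume that $r\ge d$. Put $k=\sqrt{r/d}\ge1$. For $y\ge0$ the arithmetic-geometric mean inequality gives $\sqrt{y(2r+y)}\le ky+r/k=k(y+d)$. Using \eqref{cap} and writing $\|X\|_2=r+y$, we get
\[
e^{-p}\le\frac{e^{-r}}{(d-1)!}\int_0^\infty\bigl(y(2r+y)\bigr)^{(d-1)/2}e^{-y}\,dy\le e^{-r}k^{d-1}e^d.
\]
Thus $r\le p+d+\frac{d-1}2\log(r/d)$. The last term is at most $r/2$, so $r\le4p$. Substituting this back proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(a) Since $\E e^{\|X\|_2/2}=2^d$, we have $\Prob(\|X\|_2>6d)\le2^de^{-3d}\le1/(2n)$. Lemma \ref{quantile} gives $r\le12\sqrt{dp}$. The bound on the density shows that
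\[
\Prob(\|X_1-X_2\|_2\le d/e^2)\le(d/e^2)^d/d!\le e^{-d}.
\]
Outside this event $\mathcal R\ge d/(2e^2)$, and \eqref{ratio} gives the result.

(b) Put $L=\log(p/d)$ and $s=p+(d-1)L-\log(4d)-t$. If $s<p$, the assertion follows from $\Delta\ge1$. Otherwise
\[
n\,\Prob(\|X\|_2>s)\ge e^{p-s}\frac{s^{d-1}}{(d-1)!}\ge e^{p-s}(p/d)^{d-1}=4de^t,
\]
so $\mathcal R\ge s$ with probability at least $1-e^{-t}$ by Lemma \ref{radius}. By Lemma \ref{quantile}, $r\le p+b$ with $b=\frac{d-1}2L+Cd$. Put
\[
u=s-p-b=\tfrac{d-1}2L-Cd-\log(4d)-t.
\]
We may again assume that $u>0$. Since $u\le b$, \eqref{ratio} gives
\[
\Delta\ge1+\frac u{p+b}\ge1+\frac up-\frac{b^2}{p^2}.
\]
Finally, $b^2\le Cd^2(1+L)^2\le C'dp$, and (b) follows.

(c) Fix $\delta\in(0,1)$. The variable $\|X\|_2$ is a sum of $d$ independent standard exponentials. For $A$ large in terms of $\delta$, Chernoff's bound therefore gives $\Prob(\|X\|_2>(1+\delta)d)\le1/(2n)$ and $\Prob(\|X\|_2>(1-\delta)d)\ge1/2$. By Lemmas \ref{radius} and \ref{quantile}, with probability at least $1-2^de^{-n/8}\ge1-e^{-d}$,
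\[
\Delta\ge\frac{1-\delta}{1+\delta}\sqrt{\frac{d-1}{2p}}.
\]
As $d\ge A$, it suffices to take $\delta$ small and $A$ large in terms of $\tau$.

(d) This is the classical covering argument. Rescale so that $F=B_2^d$, and suppose that the inclusions defining $\dL$ hold with ratio $\lambda$ and center $x$. With $y=(1-\lambda^{-1})x$ they imply
\[
\lambda^{-1}B_2^d\subset P_n-y\subset(2\lambda-\lambda^{-1})B_2^d.
\]
Put $a=1/(2\lambda^2-1)$. Every unit vector has inner product at least $a$ with the direction of some $X_i-y$, so $n$ caps of the form in \eqref{cap} cover the sphere. Hence $n^{-2/(d-1)}\le1-a^2\le4(\lambda^2-1)$, which gives (d).
\end{proof}

\end{document}
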